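\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{\LARGE\bf Correlated Equilibria of Games on Intervals:\\ a Bisection Algorithm and its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of finding an $\eps$-correlated equilibrium when each of $N$ players chooses a single real number and has a utility which is concave in it. Write $L=\log_2(1/\eps)$. Nested bisection finds one with $(L+6)^N$ evaluations of the utilities and their slopes, whereas Nash equilibria need $2^{\Omega(L)}$ evaluations already for four players. Our main result is that no algorithm is polynomial in both $N$ and $L$. Deterministic algorithms need $2^{\sqrt N-3}$ evaluations when $L$ is of order $N^{3/2}$, even on polynomial games, and randomized algorithms need $N^{\Omega(\log N)}$ evaluations when $L=N$. These bounds are unconditional and place no restriction on the support or the representation of the output. They hold even for the task of deciding the sign of one player's mean action.
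\end{abstract}

\section{Introduction}
A correlated equilibrium \cite{aumann} of a finite game is a feasible point of a linear program. Papadimitriou and Roughgarden \cite{pr} showed that one can be found in polynomial time even with many players, provided that each has few strategies and that expected payoffs can be evaluated. The smallest step beyond this setting gives each player an interval of strategies, as in Cournot competition, public goods games and polynomial games. Stein, Ozdaglar and Parrilo \cite{sop} proved that the correlated equilibria of such a game need not be describable by finitely many moments. They pointed out that no provably efficient method for computing one was known, and they asked whether the moments of some equilibrium can be computed efficiently.

If time polynomial in $1/\eps$ counts as efficient, it is enough to discretize and run no-swap-regret learning \cite{bm}. The real question is whether the cost can be polynomial in $\log(1/\eps)$, as it is for finite games and for convex minimization. We answer this for concave games and for algorithms which learn about the game by evaluating it. The answer is yes for each fixed number of players, and no in general.

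\paragraph{Contributions} Throughout, $N$ is the number of players and $L=\log_2(1/\eps)$.
\begin{itemize}
\item Every deterministic algorithm needs at least $2^{\sqrt N-3}$ queries at a precision $L=O(N^{3/2})$. For fixed $N\ge9$ it needs $L^{\lfloor\sqrt N\rfloor-2-o(1)}$ queries (Theorem~\ref{thm:det}). The hard games are polynomial games in which each utility is a concave quadratic in the player's own strategy.

\item Every randomized algorithm needs $N^{(1/2-o(1))\log_2N}$ queries at precision $L=N$ (Theorem~\ref{thm:rand}). Thus the theorem of Papadimitriou and Roughgarden has no black-box extension from finitely many strategies to an interval.

Both bounds allow the output to be an arbitrary measure. In fact they apply to computing a single moment of some equilibrium to constant accuracy.

\item A deterministic algorithm finds an $\eps$-correlated equilibrium with $(L+6)^N$ queries (Theorem~\ref{thm:upper}). For fixed $N\geq4$, correlated equilibria are therefore exponentially cheaper than Nash equilibria. The algorithm also proves, with no fixed point theorem, that finitely supported correlated equilibria exist (Corollary~\ref{cor:finite}). This supplies, for concave utilities, a proof whose absence was noted in \cite{sop}.
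\end{itemize}

The lower bounds concern queries, and our hard polynomials have very large degree. We do not settle the complexity of polynomial games of low degree presented by their coefficients.

\paragraph{Related Literature}
The closest work is by Anagnostides, Daskalakis, Farina, Golowich, Sandholm and Zhang \cite{adfgsz1,adfgsz2}. For two-player concave games on $[0,1]^d$ they prove PPAD-hardness and an exponential query bound for correlated equilibria with a prescribed polynomial support size. Their argument requires each player to know a vector of growing dimension. Giving the coordinates of that vector to separate players weakens the incentive constraints, so their result does not apply to intervals. We do borrow their way of turning a slowed-down vector field into an imitation game \cite{mt} and of testing its equilibria against convex functions. Section~\ref{sec:fields} is a coordinatewise version of this. Certifying non-equilibrium by a profile of deviations goes back to Hart and Schmeidler \cite{hs}.

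Hart and Nisan \cite{hn} and Babichenko and Barman \cite{bb} give exponential bounds for finite games queried at pure profiles. These do not carry over to intervals: in the mixed extension a query returns expected payoffs, and then the algorithm of \cite{pr} applies. For constant $\eps$, efficient algorithms are known even with very large strategy sets \cite{ddfg,pengr}. For polynomial games, \cite{spo} gives convergent approximation schemes.

Our hard games have a Lyapunov function which is a sum of convex functions of the individual strategies. Contractions in an $\ell_p$ norm with $p<\infty$ have such a function too. Polynomial-time algorithms have recently been given for fixed points of contractions in $\ell_p$ with $p$ even \cite{dfz}, in $\ell_1$ \cite{l1}, and in $\ell_\infty$ (see \cite{fearnley}). There the Lyapunov function is known up to translation. Our results show that when its shape is unknown, no such algorithm exists.

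Nested bisection is a standard tool for monotone and contracting maps \cite{dqy,ss}. What we add is the observation that convexity of the equilibrium set can replace those hypotheses. The idea of forcing a fresh binary search for each step of an outer one appears in the lower bound of \cite{epry} for Tarski fixed points.

\paragraph{Outline}
Section~\ref{sec:model} describes the games and the queries. Section~\ref{sec:upper} gives the algorithm. Section~\ref{sec:fields} starts with a roadmap of the lower bounds and builds games from vector fields. Sections~\ref{sec:det} and~\ref{sec:rand} treat deterministic and randomized algorithms, and Section~\ref{sec:future} lists open problems.

\section{Description of the model}\label{sec:model}
Let $I=[-1,1]$. Logarithms are to base two, and Lipschitz constants on cubes refer to the maximum norm.

\begin{assumption}\label{ass}
The game has $N$ players, each with strategy set $I$. Each utility $u_j:I^N\to\R$ is $1$-Lipschitz and is concave in its $j$th argument.
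\end{assumption}

After scaling, this covers every polynomial game whose utilities are concave in the players' own strategies, including the mixed extension of matching pennies studied in \cite{sop}.

\begin{definition}
A Borel probability measure $\mu$ on $I^N$ is an \textbf{$\eps$-correlated equilibrium} if
\[
\int\bigl[u_j(\phi(z_j),z_{-j})-u_j(z)\bigr]\,d\mu(z)\le\eps
\]
for every player $j$ and every measurable $\phi:I\to I$. It is a \textbf{correlated equilibrium} if this holds with $\eps=0$.
\end{definition}

\begin{definition}
A \textbf{query} at $z\in I^N$ returns, for every $j$, the value $u_j(z)$ and a supergradient $\partial_j(z)\in[-1,1]$ of $u_j(\cdot,z_{-j})$ at $z_j$.
\end{definition}

Only queries are counted, and the output may be described in any way. The lower bounds remain true if a query returns the $N$ functions $u_j(\cdot,z_{-j})$ in full, and hence all best responses.

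\section{Few players}\label{sec:upper}
If a player's recommendation is deterministic, his incentive constraint involves just one number, his expected marginal utility. A change of sign in this number can be located by bisection. The other players' equilibrium may jump at that point, but we are free to mix its two sides.

\begin{theorem}\label{thm:upper}
For $0<\eps\le1$, a deterministic algorithm finds an $\eps$-correlated equilibrium of any game satisfying Assumption~\ref{ass} with at most $(L+6)^N$ queries. The output has at most $2^N$ atoms.
\end{theorem}

\begin{proof}
Let $K=\lceil\log(6/\eps)\rceil$ and $\delta=2^{1-K}\le\eps/3$. We define a procedure which takes $j$ and $q_1,\dots,q_{j-1}$ and returns a list of atoms. Each atom consists of a weight $\pi$, a queried profile $q$ beginning with the given coordinates, and recommendations $z_j,\dots,z_N$ with $|z_i-q_i|\le\delta$. The weights are nonnegative and sum to one, and
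\begin{equation}\label{eq:bal}
(b-a)\sum_{\text{atoms with }z_i=a}\pi\,\partial_i(q)\le0\qquad\text{for all }i\ge j\text{ and }a,b\in I.
\end{equation}
For $j=N+1$ the procedure makes one query and returns one atom.

For $j\le N$, let $\Lambda(a)$ be the list returned on input $j+1$ and $q_1,\dots,q_{j-1},a$. Let $s(a)$ be the sum of $\pi\,\partial_j(q)$ over this list. If $s(-1)\le0$, return $\Lambda(-1)$ with $z_j=-1$. Otherwise, if $s(1)\ge0$, return $\Lambda(1)$ with $z_j=1$. In the remaining case, $K$ bisection steps find $a$ with $s(a)>0\ge s(a+\delta)$. Mix $\Lambda(a)$ and $\Lambda(a+\delta)$ so that the mean of $\partial_j(q)$ is zero, and set $z_j=a$ in every atom. In each case \eqref{eq:bal} holds for $i=j$ by construction. It holds for $i>j$ because it is preserved by mixing.

The call with $j=1$ makes at most $(K+2)^N\le(L+6)^N$ queries and returns at most $2^N$ atoms. For each atom and each $\phi$, the Lipschitz bound and concavity give
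\[
u_i(\phi(z_i),z_{-i})-u_i(z)\le u_i(\phi(z_i),q_{-i})-u_i(q)+2\delta\le\partial_i(q)\,(\phi(z_i)-z_i)+3\delta.
\]
By \eqref{eq:bal}, the weighted sum of the right side is at most $3\delta\le\eps$.
\end{proof}

\begin{corollary}\label{cor:finite}
Every game satisfying Assumption~\ref{ass} has a correlated equilibrium with at most $2^N$ atoms.
\end{corollary}

\begin{proof}
Let $\eps\to0$ and pass to a subsequence along which the weights and atoms converge. The limit satisfies the equilibrium inequalities for continuous $\phi$. On a finite set, every $\phi$ agrees with a continuous one.
\end{proof}

\begin{example}
Nash equilibria admit no such algorithm. Given a $2$-Lipschitz map $F:I^2\to I^2$, let four players choose $x_1,x_2,y_1,y_2$. The player choosing $x_i$ gets $-(x_i-y_i)^2/32$, and the one choosing $y_i$ gets $-(y_i-F_i(x))^2/32$. In a mixed $\eps$-Nash equilibrium, $x_i$ is within $O(\sqrt\eps)$ of $\E y_i$ in root mean square, and $y_i$ is similarly close to $\E F_i(x)$. Hence $\|F(\E x)-\E x\|_\infty=O(\sqrt\eps)$. Hirsch, Papadimitriou and Vavasis \cite{hpv} showed that a deterministic algorithm needs $\delta^{-\Omega(1)}$ evaluations of $F$ to find a point with $\|F(x)-x\|_\infty\le\delta$. So Nash equilibria of these games cost $2^{\Omega(L)}$ queries, while correlated equilibria cost $O(L^4)$.
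\end{example}

\section{Games built from vector fields}\label{sec:fields}

\paragraph{Roadmap} The lower bounds are proved in three steps.
\begin{itemize}
\item Proposition~\ref{prop:field} turns a vector field into a game. If the field is positively correlated with a map which is increasing in each coordinate separately, then that map controls all approximate correlated equilibria of the game.
\item Proposition~\ref{prop:contest} shows how to answer exponentially many queries while leaving the position of the map's zero undecided. This gives the deterministic bound.
\item A randomized algorithm must face a game chosen in advance. For this we use a different field, in which random one-dimensional search problems are arranged in a tree.
\end{itemize}

\begin{definition}
A map $h:I^n\to\R^n$ is \textbf{separable} if $h(x)=(h_1(x_1),\dots,h_n(x_n))$. It is a \textbf{gauge} if, in addition, each function $s\mapsto h_i(s)-s$ is $\frac12$-Lipschitz and bounded in absolute value by $\frac12$.
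\end{definition}

\begin{definition}
Let $0<\gamma\le1$ and $\sigma\in\{-1,1\}$. A field $f:I^n\to[-2,2]^n$ is \textbf{$(\gamma,\sigma)$-directed} if each $f_i$ is $(1/\gamma)$-Lipschitz and there is a gauge $h$ such that
\[
\ip{h(x)}{f(x)}\ge-\gamma/128\ \text{ for all }x,\qquad \ip{h(x)}{f(x)}\ge\gamma\ \text{ whenever }\sigma x_1\le\tfrac1{16}.
\]
\end{definition}

Put $\alpha=\gamma/(1024n)$. The game $\Gamma(f)$ has $2n$ players, who choose $x_1,\dots,x_n,y_1,\dots,y_n$. The players choosing $x_i$ and $y_i$ receive respectively
\[
-\tfrac1{32}(x_i-y_i)^2\qquad\text{and}\qquad-\tfrac1{32}\bigl(y_i-x_i+\alpha f_i(x)\bigr)^2 .
\]
The expressions being squared are $3$-Lipschitz and at most $3$ in absolute value, so Assumption~\ref{ass} holds. The answer to a query at $(x,y)$ depends on $f$ only through $f(x)$. We reach any larger number of players by adding players with utility zero.

\begin{proposition}\label{prop:field}
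If $f$ is $(\gamma,\sigma)$-directed and $\eps\le\alpha^4/32$, then every $\eps$-correlated equilibrium of $\Gamma(f)$ satisfies $\sigma\,\E x_1\ge\frac1{32}$.
\end{proposition}

\begin{proof}
Let $t=\alpha^2$ and $\phi_i(s)=s-th_i(s)$. This function is increasing, and $h_i(-1)<0<h_i(1)$, so it maps $I$ into $I$. Consider the gains of the players choosing $x_i$ and $y_i$, when each separately deviates according to $\phi_i$. With $D=x_i-y_i$, their sum multiplied by $32$ is
\[
2t\bigl(h_i(x_i)-h_i(y_i)\bigr)D+2t\alpha\,h_i(y_i)f_i(x)-t^2\bigl(h_i(x_i)^2+h_i(y_i)^2\bigr).
\]
The slopes of $h_i$ lie in $[\frac12,\frac32]$, and we have $|h_i|\le\frac32$ and $|f_i|\le2$. So this is at least
\[
tD^2-6t\alpha|D|+2t\alpha\,h_i(x_i)f_i(x)-\tfrac92t^2\ \ge\ 2t\alpha\,h_i(x_i)f_i(x)-9t\alpha^2-\tfrac92t^2 .
\]
Sum over $i$ and take expectations. The total is at most $64n\eps$, so
\[
\E\ip{h(x)}{f(x)}\le\frac{32n\eps}{t\alpha}+\frac92n\alpha+\frac{9nt}{4\alpha}\le8n\alpha=\frac{\gamma}{128}.
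\]
Hence the event $\sigma x_1\le\frac1{16}$ has probability at most $\frac1{64}$, and $\sigma\,\E x_1\ge\frac{63}{64}\cdot\frac1{16}-\frac1{64}>\frac1{32}$.
\end{proof}

An algorithm which finds an $\eps$-correlated equilibrium of $\Gamma(f)$, or only estimates its mean with error less than $\frac1{32}$, therefore determines $\sigma$. The required precision is $L=O(\log(n/\gamma))$. It remains to hide $\sigma$.

\section{Deterministic algorithms}\label{sec:det}

\begin{theorem}\label{thm:det}
There is a constant $C$ with the following property. Let $p\ge1$ and $B\ge2$ be integers, and suppose that
\[
N\ge(p+1)(p+2)+2\qquad\text{and}\qquad L\ge Cp^3B\log B.
\]
Then every deterministic algorithm which finds $\eps$-correlated equilibria of the $N$-player polynomial games satisfying Assumption~\ref{ass} makes more than $B^p$ queries in the worst case.
\end{theorem}

For $N\ge9$ we may take $p=\lfloor\sqrt N\rfloor-2$. The choices $B=2$ and, for fixed $N$, $B=\Theta(L/\log L)$ give the bounds stated in the introduction.

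Here is the idea. The adversary commits to a gauge except for the coefficients of a few vectors $\theta^0,\theta^1,\dots$, one for each level of a recursion. A reply orthogonal to these vectors is valid whatever the coefficients turn out to be. When the lower coefficients have been used up, the adversary makes a small generic change in the coefficient of $\theta^d$. After this, any query which reuses $d+1$ earlier values can be refuted at once. Every other query consists mostly of new values, and on these the lower coefficients can be hidden again.

Fix $p$ and $B$. For $1\le d\le p+1$ define
\[
m_d=1+\sum_{j=d}^{p+1}j,\qquad T_d=B^{p+1-d},\qquad \kappa_d=\tfrac18(2B)^{1-d},
\]
and put $n=m_1=\frac12(p+1)(p+2)+1$. Define the constants
\[
\lambda=\kappa_{p+1},\qquad\beta=\frac1{2n^{p+1}},\qquad M=(nB^p)^{p+1},\qquad R=\frac{8M}{\lambda\beta},\qquad\gamma_d=R^{-1-(p+1-d)B}.
\]
Note that $\log R=O(p^2\log B)$, and that $B(\kappa_{d+1}+\lambda)\le\kappa_d$ for $d\le p$.

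Let $\theta^d\in\R^n$ have entries $\theta^d_i=(i/n)^d$. For $S\subseteq\{1,\dots,n\}$ of size $d+1$, let $w^S$ be the vector supported on $S$ with entries
\[
w^S_i=\frac12\prod_{j\in S\setminus\{i\}}\frac1{i-j}.
\]
This is half the divided difference of order $d$ on the nodes $S$. If $i$ has $k$ smaller elements in $S$, then $|w^S_i|\le1/(2\,k!\,(d-k)!)$. Consequently
\begin{equation}\label{eq:dd}
\|w^S\|_1\le\frac{2^{d-1}}{d!}\le1,\qquad\ip{w^S}{\theta^l}=0\ \ (0\le l<d),\qquad\ip{w^S}{\theta^d}=\frac1{2n^d}\ge\beta.
\end{equation}

\begin{definition}
A \textbf{$d$-contest} is specified by the following data:
\begin{itemize}
\item a separable map $g$ with $\Lip(g_i)+\kappa_d\le2$ for all $i$;
\item a radius $\rho\in(0,1]$;
\item finite sets $Z_i\subset I$ and sets $U_i\subseteq I$ with $\dist(U_i,Z_i)\ge\rho$.
\end{itemize}
Call the index $i$ \textbf{free} at $x\in I^n$ if $x_i\in U_i$. A challenger adaptively presents at most $T_d$ points $x$, each with at least $m_d$ free indices. After each point the adversary replies with a vector $v$. The reply must satisfy $\|v\|_1\le1$, be supported on the indices free at $x$, and be orthogonal to $\theta^0,\dots,\theta^{d-1}$.

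When the challenger stops, the adversary names a separable map $e$. The adversary \textbf{wins} if every $e_i$ vanishes on $Z_i$, is $\kappa_d$-Lipschitz and satisfies $|e_i|\le\kappa_d\rho$, and if
\[
\ip{g(x)+e(x)}{v}\ge\gamma_d\,\rho
\]
for every point $x$ presented and its reply $v$.
\end{definition}

\begin{proposition}\label{prop:contest}
For $1\le d\le p+1$, the adversary can win every $d$-contest.
\end{proposition}

\begin{proof}
Define a separable map $c$ by
\[
c_i(s)=\theta_i^d\,\min\{1,\dist(s,Z_i)/\rho\},
\]
where the distance to the empty set is infinite. Then $c_i$ is $(1/\rho)$-Lipschitz, is bounded by one, vanishes on $Z_i$, and equals $\theta^d_i$ on $U_i$. We use downward induction on $d$.

If $d=p+1$, there is at most one point $x$, and it has a set $S$ of $d+1$ free indices. Choose $\xi\in\{-1,1\}$ with $\xi\ip{g(x)}{w^S}\ge0$. Reply $v=\xi w^S$ and name $e=\xi\lambda\rho\,c$. By \eqref{eq:dd}, $\ip{g(x)+e(x)}{v}\ge\lambda\beta\rho\ge\gamma_d\rho$. If no point is presented, take $e=0$.

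Now let $d\le p$. Divide the play into phases $b=1,\dots,B$ of $T_{d+1}$ points each. If the challenger stops early, the remaining phases are short or empty. Let $\rho_b=\rho R^{1-b}$. Let $P_i^b\subseteq U_i$ be the set of values $x_i$ over all points $x$ presented before phase $b$ at which $i$ is free. At the start of phase $b$ the adversary holds a separable map $g^b$, with $g^1=g$, such that
\begin{equation}\label{eq:sep}
\Bigl|\sum_{i\in S}w_i^S\,g_i^b(s_i)\Bigr|\ge4\rho_b\qquad\text{whenever }|S|=d+1\text{ and }s_i\in P_i^b\text{ for all }i\in S.
\end{equation}
For $b=1$ this is vacuous. We will also maintain $\Lip(g_i^b)\le\Lip(g_i)+(b-1)(\kappa_{d+1}+\lambda)$, which implies $\Lip(g^b_i)+\kappa_{d+1}\le2$.

\emph{Playing a phase.} The adversary starts a $(d+1)$-contest with map $g^b$, radius $\rho_b$, and sets
\[
Z_i^b=Z_i\cup P_i^b,\qquad U_i^b=\{s\in U_i:\dist(s,P_i^b)\ge\rho_b\}.
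\]
These data are admissible. A point $x$ presented during the phase is treated in one of two ways.
\begin{enumerate}
\item Suppose $x_i\in U_i\setminus U_i^b$ for at least $d+1$ indices, and let $S$ consist of $d+1$ of them. Each of these $x_i$ is within $\rho_b$ of a point of $P^b_i$, and $g_i^b$ is $2$-Lipschitz. So \eqref{eq:sep} gives $|\ip{g^b(x)}{w^S}|\ge2\rho_b$. The adversary makes the \emph{direct} reply $v=\pm w^S$, with the sign for which $\ip{g^b(x)}{v}\ge2\rho_b$.
\item Otherwise $x_i\in U_i^b$ for at least $m_d-d=m_{d+1}$ indices. The adversary passes $x$ to the $(d+1)$-contest and copies the reply of its winning strategy. Call this a \emph{forwarded} reply.
\end{enumerate}
Both kinds of reply are legal in the $d$-contest.

\emph{Ending a phase.} The $(d+1)$-contest produces a map $e^b$. Set
\[
g^{b+1}=g^b+e^b+\tau_b\lambda\rho_b\,c,
\]
where $\tau_b\in[-1,1]$ is chosen so that \eqref{eq:sep} holds for $b+1$. Such a choice exists. There are at most $(nT_d)^{d+1}\le M$ choices of $S$ and $(s_i)$. For each, the sum in \eqref{eq:sep} is affine in $\tau_b$. Since $c_i(s_i)=\theta^d_i$, its slope is at least $\lambda\rho_b\beta$ by \eqref{eq:dd}. So each choice excludes an interval of length at most $8\rho_{b+1}/(\lambda\rho_b\beta)=1/M$, and these intervals cannot cover $[-1,1]$.

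Each coordinate of the increment $g^{b+1}-g^b$ vanishes on $Z_i$, is $(\kappa_{d+1}+\lambda)$-Lipschitz, and is bounded by $(\kappa_{d+1}+\lambda)\rho_b$. This maintains the Lipschitz bound on $g^b$. It also shows that $e=g^{B+1}-g$ has the three required properties.

\emph{Validity of the replies.} Consider first a direct reply in phase $b$. The coordinates of $g^{B+1}-g^b$ are bounded by $B(\kappa_{d+1}+\lambda)\rho_b\le\rho_b$. Therefore $\ip{g^{B+1}(x)}{v}\ge\rho_b\ge\gamma_d\rho$.

Next consider a forwarded reply in phase $b$. By induction,
\[
\ip{g^b(x)+e^b(x)}{v}\ge\gamma_{d+1}\rho_b\ge\gamma_d\rho.
\]
The remaining terms of $g^{B+1}$ do not change this inner product at all. Indeed, $v$ is supported on free indices and is orthogonal to $\theta^d$, so $\ip{c(x)}{v}=0$. Also, if $b'>b$ and $v_i\ne0$, then $x_i\in P_i^{b'}\subseteq Z_i^{b'}$, so $e_i^{b'}(x_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
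Let $T=B^p$ and $\gamma=\gamma_1/(512T)$. Then $\log(n/\gamma)=O(p^3B\log B)$, so for large $C$ the hypothesis on $L$ gives $\eps\le\alpha^4/32$. Suppose an algorithm always stops within $T$ queries. By padding, we may assume it makes exactly $T$.

Play the $1$-contest with $g(x)=x$, $\rho=1$, $Z_i=\emptyset$ and $U_i=I$. When the algorithm makes its $t$th query $(x^t,y^t)$, present $x^t$ and obtain a reply $v^t$. Put $\chi_0=0$ and
\[
\chi_t(x)=\max_{s\le t}\ \max\bigl\{0,\ 1-4\|x-x^s\|_\infty/\gamma_1\bigr\}.
\]
Answer the query as $\Gamma(f)$ would if
\[
f(x^t)=\sum_{s\le t}\bigl(\chi_s(x^t)-\chi_{s-1}(x^t)\bigr)v^s .
\]
At the end the adversary names $e$. For $\sigma=\pm1$ define
\[
h^\sigma(x)=x+e(x)-\tfrac\sigma4\theta^0,\qquad f^\sigma=\sum_{t=1}^T(\chi_t-\chi_{t-1})\,v^t+(1-\chi_T)\,h^\sigma .
\]
Each $e_i$ is $\frac18$-Lipschitz and bounded by $\frac18$, so $h^\sigma$ is a gauge. Since $\chi_s(x^t)=1$ for $s\ge t$, both fields $f^\sigma$ agree with all the answers given.

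The replies are orthogonal to $\theta^0$, so $\ip{h^\sigma(x^t)}{v^t}\ge\gamma_1$ for both signs. If $\chi_t(x)>\chi_{t-1}(x)$, then $\|x-x^t\|_\infty<\gamma_1/4$, and so $\ip{h^\sigma(x)}{v^t}\ge\gamma_1/2$. It follows that
\[
\ip{h^\sigma(x)}{f^\sigma(x)}\ge\chi_T(x)\,\gamma_1/2+(1-\chi_T(x))\,\|h^\sigma(x)\|_2^2\ge0 .
\]
If $\sigma x_1\le\frac1{16}$, then $|h_1^\sigma(x_1)|\ge\frac1{16}$, and this lower bound is at least $\min\{\gamma_1/2,\frac1{256}\}\ge2\gamma$. Moreover $|f^\sigma_i|\le\frac32$. Each $\chi_t$ is $(4/\gamma_1)$-Lipschitz, so $\Lip(f_i^\sigma)\le16T/\gamma_1=1/(32\gamma)$. Thus $f^\sigma$ is $(\gamma,\sigma)$-directed, with slack in every inequality.

We can now make the fields polynomial. Extend each $f_i^\sigma$ to $\R^n$ with the same Lipschitz constant, mollify it, and approximate the result in $C^1(I^n)$ by a polynomial. Then restore the values at the finitely many points $x^t$ by adding a combination of fixed Lagrange interpolation polynomials. As the approximation improves, this correction tends to zero in $C^1$. We obtain polynomial $(\gamma,\sigma)$-directed fields which still agree with all the answers.

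The algorithm gives the same output on the two resulting polynomial games. By Proposition~\ref{prop:field}, no measure is an $\eps$-correlated equilibrium of both.
\end{proof}

\section{Randomized algorithms}\label{sec:rand}

\begin{theorem}\label{thm:rand}
There is a constant $C$ with the following property. Let $p,B\ge2$ be integers, and suppose that $N\ge2^{p+1}$ and $L\ge Cp^2B^2$. Consider a randomized algorithm which, on every $N$-player game satisfying Assumption~\ref{ass}, finds an $\eps$-correlated equilibrium with probability at least $\frac23$. Then it makes at least $B^{p-1}$ queries in the worst case.
\end{theorem}

For $L=N$, take $p=\lfloor\log N\rfloor-1$ and $B=\lfloor\sqrt{N/C}/p\rfloor$. This gives $N^{(1/2-o(1))\log N}$.

We first describe the random game. Let $n=2^p$ and $T=B^{p-1}$. Identify the coordinates $1,\dots,n$ with the leaves of a complete binary tree of height $p$, from left to right. By a \emph{node} we mean an internal node, so heights run from $1$ to $p$. For a node $\nu$, let $a(\nu)$ and $b(\nu)$ be the leftmost leaves of its left and right subtrees. Each leaf other than $1$ equals $b(\nu)$ for exactly one $\nu$. Define scales by $\rho_p=1$ and
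\[
\eta_j=\frac{\rho_j}{8p},\qquad r_j=\frac{\eta_j}{64\,n\,T^2\,2^{16B^2}},\qquad\rho_{j-1}=\frac{r_j}{3(T+4)} .
\]
Then $\eta_j+2r_j\le\rho_j$ and $\log(1/r_1)=O(p^2B^2)$.

Choose $\sigma\in\{-1,1\}$ uniformly. For each node $\nu$ of height $j$, call the multiples of $\rho_j$ the \emph{knots} of $\nu$, and the half-open intervals between consecutive knots its \emph{cells}. Let $\psi_\nu:\R\to[0,\eta_j]$ take independent uniform values at the knots and be linear between them. All these choices are independent. Define
\[
D_\nu(x)=x_{b(\nu)}+\psi_\nu(x_{b(\nu)})-x_{a(\nu)} .
\]
Let $G_\nu$ be the minimum of $1$ and the numbers $\max\{0,\,2-|D_{\nu'}|/r_{j'}\}$, where $\nu'$ ranges over the nodes strictly below $\nu$ and $j'$ is the height of $\nu'$. Define $G_*$ in the same way using all nodes. Write $[s]$ for the point of $I$ nearest to $s$, and $\mathbf e_i$ for the standard basis vectors. With $j$ denoting the height of $\nu$, set
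\[
f(x)=\frac1{p+1}\Bigl(G_*(x)\bigl(x_1-\tfrac\sigma4\bigr)\mathbf e_1+\sum_\nu G_\nu(x)\,\bigl[D_\nu(x)/r_j\bigr]\,\bigl(\mathbf e_{b(\nu)}-\mathbf e_{a(\nu)}\bigr)\Bigr).
\]

\begin{proposition}\label{prop:tree}
The field $f$ is always $(\gamma,\sigma)$-directed, with $\gamma=r_1/(8(p+1))$.
\end{proposition}

\begin{proof}
Each coordinate of $f$ involves at most $p+1$ terms. Each term is bounded by $\frac54$ and is $(6/r_1)$-Lipschitz. This gives the size and Lipschitz conditions.

Define functions on $\R$ by $h_1(s)=s-\sigma/4$ and $h_{b(\nu)}(s)=h_{a(\nu)}(s+\psi_\nu(s))$. Each $h_i$ is $h_1$ composed with at most $p$ maps. The slopes and displacements of these maps differ from those of the identity by at most $1/(8p)$. Hence $h$ is a gauge.

We have
\[
h_{b(\nu)}(x_{b(\nu)})-h_{a(\nu)}(x_{a(\nu)})=h_{a(\nu)}(x_{a(\nu)}+D_\nu)-h_{a(\nu)}(x_{a(\nu)}).
\]
This has the sign of $D_\nu$ and absolute value at least $|D_\nu|/2$. So every term of $(p+1)\ip{h(x)}{f(x)}$ is nonnegative. If some node has $|D_\nu|>r_j$, a lowest such node has $G_\nu=1$ and contributes at least $r_1/2$. Otherwise $G_*=1$, and the first term is $(x_1-\sigma/4)^2$. This is at least $(3/16)^2$ when $\sigma x_1\le\frac1{16}$.
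\end{proof}

Say that a node $\nu$ of height $j$ is \emph{open} at $x$ if $|D_{\nu'}(x)|<2r_{j'}$ for all nodes $\nu'$ strictly below it. The query $x$ \emph{hits} $\nu$ if $\nu$ is open and $|D_\nu(x)|<2r_j$. The \emph{position} of the hit is $x_{b(\nu)}$. Suppose that a query reveals:
\begin{itemize}
\item the value of $D_\nu$ for each node which is hit;
\item the sign of $D_\nu$ for each open node which is not hit;
\item the sign $\sigma$, if the root is hit.
\end{itemize}
These data determine $f(x)$, so it suffices to consider algorithms which receive them. Fix such an algorithm making fewer than $T$ queries.

A query \emph{probes} a knot of $\nu$ if $\nu$ is open, the knot is an endpoint of the cell containing $x_{b(\nu)}$, and $|x_{a(\nu)}-x_{b(\nu)}|\le\rho_j$. If the last condition fails, then $\nu$ is not hit and the sign of $D_\nu$ does not depend on $\psi_\nu$. So the value at a knot affects only the answers to queries which probe it, and a hit probes both knots of its cell.

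A knot of $\nu$ is \emph{exposed} once a query which probes it hits $\nu$. A hit is a \emph{seed} if neither knot of its cell was exposed earlier. The \emph{main knot} of a seed is the one nearer to its position, with ties broken to the left.

Partition the $(x_{a(\nu)},x_{b(\nu)})$-plane into a grid of squares of side $r_j$. A seed is \emph{lucky} if the queries which probe its main knot, up to and including the seed, occupy fewer than $16B^2$ squares.

\begin{proposition}\label{prop:lucky}
The probability that some seed is lucky is at most $\frac14$.
\end{proposition}

\begin{proof}
Fix a knot of a node $\nu$ of height $j$, and let $\omega$ be its value. Condition on everything else, including the algorithm's coins. Whether the knot is ever probed does not depend on $\omega$. Until the knot is exposed, the answer to a query probing it depends on $\omega$ only through the sign of $D_\nu$. Two such queries in the same square receive the same sign, because $|D_\nu|\ge2r_j$ at both and the two values differ by less than $4r_j$.

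Suppose the knot is the main knot of a lucky seed. Then the run up to the choice of that seed is determined by a string of $16B^2$ signs, one for each new square. So the seed is one of at most $T\,2^{16B^2}$ points, and this list of points does not depend on $\omega$. At a point for which our knot is the main knot, $D_\nu$ is affine in $\omega$ with slope at least $\frac12$. A hit there confines $\omega$ to an interval of length at most $8r_j$.

Given that the knot is probed, it is therefore the main knot of a lucky seed with probability at most $8T\,2^{16B^2}r_j/\eta_j=1/(8nT)$. Every run probes at most $2nT$ knots. Summing over all knots proves the claim.
\end{proof}

\begin{proposition}\label{prop:count}
Suppose that no seed is lucky and that some query hits a node $\nu$ of height $j$ at position $s$. Then there are at least $(2B)^{j-1}$ pairs $(\nu',t)$ such that $\nu'$ has height one and query $t$ hits $\nu'$ at a position within $(T+3)\rho_j$ of $s$.
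\end{proposition}

\begin{proof}
For $j=1$ the given hit suffices. Let $j\ge2$. A hit of $\nu$ which is not a seed is preceded by a hit of $\nu$ in the same cell or an adjacent one. Going back fewer than $T$ steps, we find a seed whose main knot is within $T\rho_j$ of $s$.

The queries probing this knot occupy at least $16B^2$ squares. So for some $i\in\{a(\nu),b(\nu)\}$, their coordinates $x_i$ fall in at least $4B$ intervals of the grid. Taking every other interval, we obtain $2B$ queries whose coordinates $x_i$ are pairwise at least $r_j$ apart. All these coordinates are within $2\rho_j$ of the knot.

At each of these queries $\nu$ is open, so both its children are hit. One child has leftmost leaf $i$, and the position of its hit is within $\eta_{j-1}+2r_{j-1}\le\rho_{j-1}$ of $x_i$. By induction, each of the $2B$ queries gives $(2B)^{j-2}$ pairs whose positions are within $(T+4)\rho_{j-1}=r_j/3$ of its coordinate $x_i$. These $2B$ families of pairs are therefore disjoint. All their positions are within $(T+2)\rho_j+r_j/3\le(T+3)\rho_j$ of $s$.
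\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
There are $2^{p-1}$ nodes of height one and fewer than $B^{p-1}$ queries, so there are fewer than $(2B)^{p-1}$ pairs $(\nu',t)$ in all. By Propositions~\ref{prop:lucky} and~\ref{prop:count}, the root is hit with probability at most $\frac14$. Until the root is hit, the run does not depend on $\sigma$. So the algorithm identifies $\sigma$ with probability at most $\frac14+\frac12\cdot\frac34<\frac23$.

For large $C$ the hypothesis on $L$ gives $\eps\le\alpha^4/32$. By Propositions~\ref{prop:field} and~\ref{prop:tree}, every $\eps$-correlated equilibrium of $\Gamma(f)$ then identifies $\sigma$. Hence there is a game on which the algorithm succeeds with probability less than $\frac23$.
\end{proof}

\section{Future work}\label{sec:future}
For deterministic algorithms, the best possible exponent of $L$ lies between about $\sqrt N$ and $N$. The square root arises because level $d$ of the contest gives up $d$ coordinates, and we do not know whether this loss is necessary. For randomized algorithms the gap is larger: is there a quasipolynomial algorithm, or can the bound of Section~\ref{sec:det} be reached by a game fixed in advance?

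For polynomial games given by their coefficients, Theorem~\ref{thm:det} says that an efficient algorithm must exploit the bound on the degree. Whether one exists remains open. Finally, Theorem~\ref{thm:upper} uses both concavity and one-dimensional strategies. Does a bound polynomial in $L$ hold for strategy sets of any fixed dimension, and can Corollary~\ref{cor:finite} be proved for nonconcave polynomial games without a fixed point theorem?

\end{document}
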